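# Reentrant localization in the one-dimensional dimerized quasiperiodic chain with arbitrarily strong next-nearest-neighbor hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work at the golden-mean frequency has suggested that next-nearest-neighbor hopping (NNNH) eventually removes reentrant localization from the dimerized chain with a staggered quasiperiodic potential. We prove that this is not a general property of the Hermitian model. For fixed hoppings $t_2\ge7t_1$ and every sufficiently large NNNH $t_3$, there is an interval of frequencies for which the whole spectrum localizes, partly delocalizes, and localizes again as the potential $V$ grows. The reason is that the top band forms a new dimerized chain with no NNNH, whose dimerization does not vanish as $t_3\to\infty$. If $t_2$ may be adjusted, one interval of frequencies works for all large $t_3$. We also prove that when the frequency, $t_1$ and $t_2$ are all fixed, every transition is confined to $V=[2+o(1)]t_3$. Phases are defined by the Lyapunov exponents of the infinite chain.

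## I. Introduction

Interference in an irregular potential can confine a quantum particle [1]. In one dimension a quasiperiodic potential does so only above a finite strength. The Aubry-André-Harper (AAH) chain is the standard example, and all its states localize at the same threshold [2].

Roy *et al.* found numerically that with dimerized hopping and a staggered quasiperiodic potential, extended states can return after the whole spectrum has localized [3]. Wang *et al.* added NNNH to this chain at the golden-mean frequency [4]. They saw reentrance persist for weak NNNH and disappear for strong NNNH, and attributed the disappearance to a loss of dimerization. Later simulations showed that longer-range hopping can also induce reentrance at selected parameters [5], and reentrance has been reported in a zigzag ladder [6].

Analytical results are recent. Chang *et al.* gave a Lyapunov-exponent criterion for reentrance and evaluated it numerically [7]. Yildiz and Tanatar proved reentrance for weakly coupled dimers in a specially designed potential [8]. Both works treat nearest-neighbor chains. They leave open whether strong NNNH must eliminate the effect.

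In this work we show that it need not, in the Hermitian model of Ref. [4]. The proof draws on the global theory of analytic cocycles [9,10] and on three earlier ideas. A narrow band of a slowly modulated AAH chain is again an AAH chain [11,12]. Resonant tunneling between wells of adjacent bands can delocalize states [13]. Localization can be read from the Fourier coefficients of a commensurate approximant [14].

Section II defines the model and gives a test for each phase. Section III states and proves the results. Section IV discusses their scope.

## II. Model and approach

We consider

$$
(H\psi)_j=\tau_j\psi_{j+1}+\tau_{j-1}\psi_{j-1}+t_3(\psi_{j+2}+\psi_{j-2})-(-1)^jV\cos(x_j)\,\psi_j, \tag{1}
$$

where $x_j=2\pi\beta j+\theta$, and $\tau_j$ equals $t_1$ for odd $j$ and $t_2$ for even $j$. For $t_3>0$ we measure energy in units of $t_3$ and set

$$
\varepsilon=1/t_3,\qquad \lambda=V/(2t_3),\qquad \omega=4\pi\beta .
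$$

Then $H=H_0+\varepsilon H_1$ is a zigzag ladder. The term $H_0$ describes two AAH legs with unit hopping and site spacing $\omega$ in $x$. Leg A (odd $j$) has potential $2\lambda\cos x$, and leg B has $-2\lambda\cos x$. The term $H_1$ contains the rungs $t_1,t_2$.

We work mostly at the top of the spectrum, so we call the potential maximum at $x=m\pi$ *well* $m$. It lies on leg A for even $m$ and on leg B for odd $m$. Table I lists the cases studied.

**Table I.** The three cases.

| Case | NNNH | Frequency |
|---|---|---|
| I | $t_3=0$ | near $1/2$ |
| II | $t_3\to\infty$ | of order $1/\ln t_3$ |
| III | $t_3\to\infty$ | any fixed irrational |

The $4\times4$ transfer matrix of one cell at complex phase $\theta+iy$ has Lyapunov exponents $\pm\gamma_1(E,y)$ and $\pm\gamma_2(E,y)$, with $\gamma_1\ge\gamma_2\ge0$. Let $\Sigma$ be the union of the spectra over real $\theta$. It varies continuously with $\beta$ and the other parameters.

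As in Refs. [7,8], we call $E\in\Sigma$ *localized* if $\gamma_2(E,0)>0$. We call it *extended* if $\gamma_2(E,y)=0$ for all small $|y|$, which excludes critical states.

**Table II.** The three phases.

| Phase | Condition |
|---|---|
| Localized | every $E\in\Sigma$ is localized |
| Extended | every $E\in\Sigma$ is extended |
| Intermediate | each type fills a nonempty relatively open part of $\Sigma$ |

We use three known facts.

**(P1)** [10] For irrational $\beta$, the functions $\gamma_1$ and $\gamma_1+\gamma_2$ are continuous in the parameters, and are even, convex and piecewise linear in $y$. Their nonzero slopes have modulus between $1/4$ and $2$. If $\gamma_2(E,0)>0$ and $\gamma_1+\gamma_2$ is constant near $y=0$, the cocycle is uniformly hyperbolic, so $E\notin\Sigma$.

**(P2)** [10] Both functions are jointly upper semicontinuous in $\beta$ and the other parameters. This includes rational $\beta$, where they are the phase averages determined by the Floquet multipliers. Suppose that at a rational $\beta$ and a given $y$, the $l$th largest multiplier exceeds the next in modulus for all real $\theta$. Then the sum of the first $l$ exponents is jointly continuous there, and is locally affine in $y$ for nearby irrational $\beta$.

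**(P3)** [12,15] Near a nondegenerate extremum of a simple band in a slowly varying potential, the harmonic approximation holds. It gives each of the first levels up to an error small compared with their spacing, and gives their eigenfunctions to leading order.

Fact (P1) yields a *flatness test*. If $\gamma_1$ and $\gamma_1+\gamma_2$ each grow by less than $y_0/8$ between $y=0$ and $y=y_0$, they are constant for $|y|<y_0/2$. If also $E\in\Sigma$, then $E$ is extended.

We approach irrational frequencies from the rational ones

$$
\beta=\frac1{2n},\qquad \omega=\frac{2\pi}{n},\qquad n=2L-1-\frac1M, \tag{2}
$$

with $L$ an integer and $M\ge3$ odd. The number $N=Mn$ is even and coprime to $M$. One period has $2N$ sites and $2M$ wells.

Close one period into a ring with Bloch factor $w=e^{ik}$, and put $z=e^{iN\theta}$. Then

$$
F=\det(E-H)=w^2+w^{-2}-C(E)(w+w^{-1})+G,\qquad G=\sum_{|l|\le2}a_l(E)z^l, \tag{3}
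$$

where $a_{-l}=\bar a_l$ and $|a_2|=\Lambda:=\lambda^{2N}$. The roots $w$ are the Floquet multipliers [16].

To verify Eq. (3), note that $F$ has period $2\pi/N$ and degree $2N$ in $\theta$, and expand it in permutations. The ladder is a planar annulus, so a cycle winds at most once. A winding cycle $\Gamma$ cannot skip two consecutive sites. Its omitted sites therefore form leg segments $I$ with no rung between them, and two disjoint winding cycles must be the two legs. Hence

$$
C(E)=\sum_\Gamma\ \prod_{\text{rungs of }\Gamma}\varepsilon\tau_j\ \prod_I D_I(E),\qquad D_I=\det(E-H_0)|_I . \tag{4}
$$

If $\Gamma$ is a leg, the last product means the transfer-matrix trace of the other leg. This is $D_I-D_{I'}$, where $I$ is that leg cut open anywhere and $I'$ is $I$ without its end sites. These two traces are the only terms of degree $N$ in $\theta$. By Chambers' relation [17] they equal $P(E)\pm2\lambda^N\cos N\theta$, with $P$ independent of $\theta$. Thus $C$ is independent of $\theta$.

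**Lemma 1.** There is an absolute constant $K$ with the following property. Let $\lambda\ge1$ and $a=\max(|a_0|,|a_1|,\Lambda)$ at a real energy $E$. For irrational frequencies and parameters sufficiently near the given ones, all spectral energies near $E$ are

- (a) localized, if $a\ge K\max(1,|C|)$;
- (b) extended, if $|a_0|\le4|C|$ and $\max(|a_1|,\Lambda)\le|C|/K$.

*Proof.* The two roots in $Y=w+w^{-1}$ satisfy $Y_1+Y_2=C$ and $Y_1Y_2=G-2$. Order them so that $|Y_1|\ge|Y_2|$, and let $c$ denote absolute constants.

(a) On one of the circles $|z|=100,\dots,100^4$, the largest of $|a_0|,|a_1z|,|a_2z^2|$ is at least ten times each of the others. This is because each of the three pairs can be closer than that on only one circle. On this circle $a/2\le|G|\le ca$, so

$$
|Y_1|\le|C|+|G-2|^{1/2}\le ca/\sqrt K,\qquad |Y_2|\ge\sqrt K/c .
$$

Two multipliers therefore lie outside the unit circle, with product at least $a/4$ in modulus. By (P2) and the slope bound in (P1), $N(\gamma_1+\gamma_2)\ge\ln a-c$ at $y=0$ for nearby parameters. The bound on $Y_1$ also holds at $|z|=1$, so $N\gamma_1\le\ln a-\frac12\ln K+c$. Hence $\gamma_2>0$ for large $K$.

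(b) Let $Ny_0=\frac12\ln K$. For $|y|\le y_0$ we have $|G-2|\le6|C|$, so $|Y_1|\ge|C|/2$ and $|Y_2|\le12$. By (P2), for nearby parameters $\gamma_1$ is affine and even on this strip, hence constant. Also $N\gamma_2(y_0)\le\ln14$. The flatness test applies for large $K$. ∎

## III. Analytical results and discussions

**Theorem 1.** Fix $t_2>0$ and $0\le t_1\le t_2/7$. For every sufficiently large $t_3$ there are an open interval $B$ of frequencies and open intervals $I_1<I_2$ of potential strengths with the following property. For every irrational $\beta\in B$, the chain is extended for small $V$, localized for $V\in I_1$, intermediate for $V\in I_2$, and localized for $V\ge12t_3$.

Both $I_1$ and $I_2$ can be placed at $V=[2\lambda_0+o(1)]t_3$, where

$$
\lambda_0=3\ \ (7\le t_2/t_1\le10),\qquad \lambda_0=2\ \ (10<t_2/t_1<\infty),\qquad \lambda_0=1.99\ \ (t_1=0).
$$

**Corollary.** For every sufficiently small $c>0$ there is a fixed open interval of frequencies on which this sequence occurs for any given $t_1$, all sufficiently large $t_3$, and $t_2=ct_3$.

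**Theorem 2.** Fix $t_1$, $t_2$, an irrational $\beta$ and $\eta>0$. For all sufficiently large $t_3$, the chain is extended for $0\le V\le(2-\eta)t_3$ and localized for $V\ge(2+\eta)t_3$.

### A. Case I: nearest-neighbor Hamiltonian

Let $h$ be a ring of $2M$ sites $m$, with alternating hoppings $b_1,b_2>0$ and potential $W\cos(\pi m/M+\vartheta)$. This is Eq. (1) with $t_3=0$ and frequency $\frac12+\frac1{2M}$. Take $b_1b_2=1$, and write $\delta=b_2-b_1$ and $\mu=W^2/4$. Then

$$
f=\det(\xi-h)=\sum_{|l|\le2}g_l(\xi)e^{ilM\vartheta}-2\cos k,\qquad |g_2|=\mu^M. \tag{5}
$$

Here too the spectrum means the union over $\vartheta$ and $k$.

**Lemma 2.** Let $\sqrt2\le\delta<2$, and fix $W_1<\delta$ sufficiently close to $\delta$. As $M\to\infty$ through odd values:

- (a) at $W=W_1$, $|g_1|\to\infty$ uniformly on a neighborhood of the spectrum;
- (b) there is $W_2=\delta+o(1)$ at which $0$ is in the spectrum, $g_1(0)=0$ and $|g_0(0)|\le3$.

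*Proof.* (a) The bands at $W=0$ are $\pm b(p)$, where $b(p)^2=\delta^2+4\sin^2(p/2)$. So the spectrum at $W_1$ lies in $\delta-W_1\le|\xi|\le5$.

In momentum space $h$ is a ring of $M$ blocks with eigenvalues $\pm b(p)$. Up to a common phase, they are coupled by $\frac W2e^{i\vartheta}\,\mathrm{diag}(1,e^{i\pi/M})$. Thus $f$ is, up to a monomial factor, the characteristic polynomial in $e^{iM\vartheta}$ of the transfer matrix $T$ around this ring [16]. It follows that $|g_1|=\mu^M|\mathrm{tr}\,T|$, a finite-size form of a duality relation used in Ref. [7].

Up to $O(1/M)$, the factors of $T$ are values of a smooth periodic matrix function of $p$. Its eigenvalues $\zeta$ solve $\zeta+\zeta^{-1}=2[\xi\pm b(p)]/W$. For $\xi\ne0$ one of them is strictly largest in modulus. A cone around its eigendirection is therefore preserved along the product, and

$$
\frac{\ln|g_1|}{M}=\ln\mu+\Big\langle\operatorname{arccosh}\frac{|\xi|+b(p)}{W_1}\Big\rangle_p+o(1).
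$$

The average is at least $\langle\operatorname{arcsinh}(2|\sin(p/2)|/\delta)\rangle$. By concavity this is at least $\frac2\pi\operatorname{arcsinh}(2/\delta)$. The function $\ln(\delta^2/4)+\frac2\pi\operatorname{arcsinh}(2/\delta)$ is increasing and exceeds $0.03$ at $\delta=\sqrt2$. This proves (a).

(b) Changing the sign of one sublattice leaves $f$ invariant under $(\xi,\vartheta)\to(-\xi,\vartheta+\pi)$. Since $M$ is odd, $g_1(0)=0$.

Choose $\vartheta$ so that the potential has its maximum at a bond center. For $W-\delta=O(1/M)$, (P3) gives the levels near zero as

$$
\xi=\pm\big[W-\delta-(2l+1)\pi/M\big]+o(1/M),\qquad l=0,1,\dots
$$

The upper sign belongs to lower-band states at the maximum of the potential. The lower sign belongs to upper-band states at its minimum.

Reflection about the maximum is a symmetry for $k=0$ and for $k=\pi$. Switching between these values reverses the parity of the states at the minimum. For one choice, the two $l=0$ levels thus have opposite parity.

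Now let $M(W-\delta)$ run from $\pi/2$ to $3\pi/2$. Each parity sector has exactly one eigenvalue in $|\xi|<\pi/M$, and it changes sign. At its zero, Eq. (5) gives $|g_0(0)|\le2+2\mu^M\le3$. ∎

### B. Case II: strong NNNH with a slowly varying potential

Here $M$ is fixed, $n\to\infty$ along Eq. (2), and $\lambda$ is near $\lambda_0$. We write $X\lesssim Y$ for $X\le e^{o(n)}Y$. All estimates are uniform in $\theta$, $k$ and $\lambda$.

By (P3), the highest levels of $H_0$ form groups of $2M$ at

$$
E_0-(2l+1)\sqrt\lambda\,\omega+o(\omega),\qquad E_0=2+2\lambda. \tag{6}
$$

We call the group $l=0$ the *top band*. We first reduce it to Case I, and then show that the rest of the spectrum stays localized.

#### 1. Tunneling actions

Define decay rates in position and in momentum by

$$
\cosh\kappa(E,x)=\max\Big(1,\frac{|E-2\lambda\cos x|}2\Big),\qquad
\cosh\hat\kappa(E,p)=\max\Big(1,\frac{|E-2\cos p|}{2\lambda}\Big).
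$$

Let $S(E)$ and $\hat S(E)$ be their means over a period. Averaging $\ln|E-2\cos p-2\lambda\cos x|$ in either order gives $S=\hat S+\ln\lambda$. Let $S_-(E)$ and $S_+(E)$ be the means of $\kappa$ over $[0,\pi/2]$ and $[\pi/2,\pi]$. An omitted energy argument means $E=E_0$. Put

$$
\nu=\tfrac12S_+-\ln\lambda=\hat S-\tfrac12S_- .
$$

Since $\partial_\lambda\kappa=\tanh(\kappa/2)/\lambda$ at $E=E_0$, we have $d\nu/d\lambda<-1/(2\lambda)$.

From $\sinh(\hat\kappa/2)=|\sin(p/2)|/\sqrt\lambda$ we get $\hat S(E)\le\hat S\le4/(\pi\sqrt\lambda)$ for $0\le E\le E_0$. Concavity gives

$$
S_+\ge(1-\tfrac2\pi)\operatorname{arccosh}(1+\lambda)+\tfrac2\pi\operatorname{arccosh}(1+2\lambda).
$$

At $\lambda=1.99$ and $\lambda=2$ these bounds give $\nu>0.35$ and $\hat S-\ln\lambda<0.22$. At $\lambda=3$ they give $\nu>0.11$ and $\hat S<\ln\lambda$. Near each $\lambda_0$, therefore,

$$
\nu>0,\qquad \hat S<2\ln\lambda,\qquad \tfrac32(\hat S-\ln\lambda)<\nu. \tag{7}
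$$

A segment determinant is an entry of a product of $2\times2$ transfer matrices. Group them into long blocks of fixed length, within which $x$ is nearly constant. For each $\eta>0$ this gives constants $K_\eta,\eta'>0$ such that, on leg A,

$$
|D_I(E)|\le|D_I(E+i\eta')|\le K_\eta\exp\sum_{x\in I}[\kappa(E,x)+\eta]. \tag{8}
$$

The same holds on leg B with $x$ shifted by $\pi$.

#### 2. Equivalence of the wells

**Lemma 3.** (a) For real $\varepsilon\to0$, the $2M$ largest eigenvalues, for all $\theta$ and $k$, lie in one interval of length $\lesssim e^{-nS_-/2}$. For a single leg, the $M$ largest lie in an interval of length $\lesssim e^{-n\hat S}$.

(b) Let $E\in\Sigma$, $E\ge0$ and $\hat S(E)\ge1/2$. For a small fixed $\eta$, every well carries a unit vector $\phi$ on its leg, supported within distance $\pi-\eta$, with

$$
\|(H_0-E)\phi\|\lesssim\varepsilon+e^{-n\hat S(E)/2}.
$$

*Proof.* We use the Agmon estimate. Let $\phi$ be a unit vector with $\|(H-E)\phi\|\le d$. Measure distance from the classically allowed region by $\int\kappa\,dx$, using the smaller rate when both legs are present. Then the part of $\phi$ at distance at least $D$ has norm $\lesssim d+e^{-D/\omega}$.

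To see this, conjugate $E-H$ by $e^{\Phi/\omega}$. Take $\Phi=0$ near the allowed region, $|\Phi'|\le(1-\eta)\kappa$ elsewhere, and $\Phi\le\omega\ln(1/d)$. In the symmetric part the leg hopping becomes $\cosh\Phi'$, while the rungs remain $O(\varepsilon)$. That part is thus uniformly positive, up to a bounded term supported where $\Phi=0$. This bounds $\|e^{\Phi/\omega}\phi\|$. The same argument works in momentum space with $\hat\kappa$.

(a) Let $E=\max\Sigma$, so that $E-H\ge0$ for every $\theta$. Take a ring eigenvector at $E$. Truncate it at distance $\pi/2-\eta$ from the well that has most weight, and normalize. The Agmon estimate gives a vector on the infinite ladder with

$$
\|(H-E)\phi\|^2\lesssim\Delta,\qquad \langle\phi,(E-H)\phi\rangle\lesssim\Delta,\qquad \Delta=e^{-nS_-/2+O(\eta)n}. \tag{9}
$$

Since $\hat S>S_-/2$, its weight within $\omega$ of the zone boundary $p=\pm\pi$ is also $\lesssim\Delta$.

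Multiply its Fourier transform by $e^{isp}$, where $|p|<\pi$ and $|s|\le\frac12$. This intertwines $H(\theta)$ and $H(\theta+s\omega)$, except for matrix elements that cross the zone boundary. So Eq. (9) holds for the new vector at the new phase.

The new vector remains concentrated at the same well. Indeed, up to a small error the multiplier can be cut off smoothly near $\pm\pi$, and its kernel then decays rapidly. Truncate once more. The cross terms are $\lesssim\Delta$ by the Agmon estimate, and $E-H\ge0$, so Eq. (9) survives.

Translations and bond reflections map any well to any other, up to a change of $\theta$. We thus obtain $2M$ trial vectors with separated supports, and the min-max principle gives the claim. For one leg, truncate at $\pi-\eta$ instead. Since $S>\hat S$, the zone boundary then sets the error.

(b) The energy $E$ is within $O(\varepsilon)$ of an eigenvalue of one leg. Apply the single-leg construction to its eigenvector, keeping only the first bound in Eq. (9). That bound did not use positivity. ∎

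#### 3. Energies and hoppings of the well states

For $|x|>3\pi/2$, replace $\cos x$ by a smooth even continuation that is at most $1/2$ and eventually constant. Consider the resulting single-well leg on the lattice $\omega(\mathbb Z+s)$. Let $e(s)$ be its top eigenvalue and $\psi_s>0$ its normalized eigenvector. The function $e$ is continuous, even and 1-periodic.

By Eq. (2), the offset $s_m$ of well $m$ satisfies

$$
2\pi s_m\equiv n\theta+\pi-\pi m(n+1)\equiv\pi m/M+\vartheta \pmod{2\pi},\qquad \vartheta=n\theta+\pi. \tag{10}
$$

With $\cosh\kappa_0=1+\lambda$, define

$$
t_1'=t_1e^{\kappa_0/2}+t_2e^{-\kappa_0/2},\qquad t_2'=t_2e^{\kappa_0/2}+t_1e^{-\kappa_0/2}. \tag{11}
$$

**Lemma 4.** There are $v=e^{-n\hat S+o(n)}$ and $\mathcal J=e^{-nS_-/2+o(n)}$, continuous in $\lambda$ and independent of $\theta$ and $k$, with the following property. In an orthonormal basis of the top band of $H_0$ labeled by wells:

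- (a) up to $o(v)$, $H_0$ is diagonal with entries $e_0+2v\cos2\pi s_m$, where $e_0$ is a constant;
- (b) up to $o(\mathcal J)$, $H_1$ is a nearest-neighbor hopping with alternating amplitudes $\mathcal Jt_1'$ and $\mathcal Jt_2'$.

*Proof.* *The well state.* Compute $\kappa$ from the modified potential and extend it as an odd function of $x$. It is smooth, with $\kappa'(0)=\sqrt\lambda$. Put $\Psi=A(x)e^{-\Phi(x)/\omega}$, where

$$
\Phi=\int_0^x\kappa,\qquad \kappa'\cosh\kappa+2(A'/A)\sinh\kappa=\sqrt\lambda .
$$

Taylor expansion shows that the single-well operator maps $\Psi$ to $[E_0-\sqrt\lambda\,\omega+O(\omega^2)]\Psi$ pointwise. Pairing with $\psi_s>0$ gives $e(s)=E_0-\sqrt\lambda\,\omega+O(\omega^2)$.

For $u=\psi_s/\Psi$, the Wronskian identity reads

$$
\Psi_l\Psi_{l+1}(u_{l+1}-u_l)=\sum_{i>l}O(\omega^2)\Psi_i^2u_i .
$$

The number $Q=\sup ue^{-|x|}$ is finite, because the asymptotic decay rates of $\psi_s$ and $\Psi$ differ by $O(\omega^2)$ per site. For $x,t\ge0$ we have $\Phi(x+t)-\Phi(x)\ge c\min(t,t^2)$. Hence $|u_{l+1}-u_l|=O(\omega^{3/2})Qe^{|x_l|}$, and likewise on the left. Summing and normalizing gives

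$$
\psi_s=c_n\Psi\,[1+o(1)e^{|x|}], \tag{12}
$$

where $c_n=e^{o(n)}$ is independent of $s$.

Truncated at $|x|=3\pi/2$, these vectors are orthonormal eigenvectors of the ring up to errors $\lesssim e^{-n(S-S_-/4)}$. This is exponentially smaller than $e^{-n\hat S}$, because $S_-\le S<3\ln\lambda$. By Eq. (6), projecting them on the top band and orthonormalizing changes them by equally small amounts.

*Part (b).* The product $\Psi(x)\Psi(x-\pi)$ is sharply peaked at $x=\pi/2$, with width $\sqrt\omega$. There $\kappa=\kappa_0$, so shifting the second factor by $\pm\omega/2$ multiplies it by $e^{\pm\kappa_0/2}[1+o(1)]$. Laplace's method and Eq. (12) give (b), with

$$
\mathcal J=c_n^2\,\omega^{-1}\int\Psi(x)\Psi(x-\pi)\,dx .
$$

*Part (a).* Define $e_0$ and $v$ so that the range of $e$ is $[e_0-2v,e_0+2v]$. Lemma 3 gives $v\lesssim e^{-n\hat S}$.

At $k=\pi/2$ and offset $s_0=s$, the determinant of leg A is $P(E)-2\lambda^N\cos2\pi Ms$. Up to the errors above, its top $M$ roots are $e(s+l/M)$, $l=0,\dots,M-1$. Evaluate the determinant for $s=1/(2M)$ at a top root for $s=0$. Its value is $4\lambda^N$, and its other factors contribute $\lesssim e^{NS}$ by Eq. (8). Hence $v\gtrsim e^{-n\hat S}$.

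Set $\tilde e=(e-e_0)/v$ and $q_s(\xi)=\prod_l[\xi-\tilde e(s+l/M)]$. For bounded $\xi$, the determinant at $E=e_0+v\xi$ equals $v^MR(s)[q_s(\xi)+o(1)]$, where $R(s)$ comes from the other roots. Its $M$th finite difference in $\xi$ is independent of $s$, so $R(s)/R(0)\to1$. Along a subsequence, therefore,

$$
q_s(\xi)\to q(\xi)-2c\cos2\pi Ms
$$

uniformly in $s$, with $q$ monic.

The roots of the limit are real, and they fill $[-2,2]$ as $s$ varies. So $c>0$, and $q$ equioscillates at $M+1$ points of that interval. Chebyshev's alternation theorem gives $q(2\cos t)=2\cos Mt$ and $c=1$. Thus the multiset $\{\tilde e(s+l/M)\}$ converges uniformly to $\{2\cos2\pi(s+l/M)\}$.

It remains to match the branches. At $s=0$, evenness pairs all the values except $\tilde e(0)$, so $\tilde e(0)\to2$. Between multiples of $1/(2M)$ the branches are distinct, so $\tilde e$ follows one of them. Suppose it turned back at such a multiple $s_*\in(0,\frac12)$. For small $t$ we would have

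$$
\tilde e(s_*+t)\approx\tilde e(s_*-t)=\tilde e(t-s_*).
$$

The first and last arguments differ by a nonintegral multiple of $1/M$, which contradicts distinctness. Hence $\tilde e(s)\to2\cos2\pi s$. ∎

#### 4. The renormalized chain

The parameters of Case I are now

$$
J=\varepsilon\mathcal J\sqrt{t_1't_2'},\qquad W=\frac{2v}J=t_3\,e^{-n\nu+o(n)},\qquad
\delta^2=\frac{(t_2'-t_1')^2}{t_1't_2'}=\frac{2\lambda(t_2-t_1)^2}{t_1^2+t_2^2+2(1+\lambda)t_1t_2}. \tag{13}
$$

From here on $W>0$ is held fixed and $\lambda\to\lambda_0$. In particular $\varepsilon=e^{-n\nu+o(n)}$.

**Lemma 5.** There is an energy $E_*$, independent of $\theta$ and $k$, such that the top band of $H$ is unitarily equivalent to $E_*+J[h+o(1)]$. For $E=E_*+J\xi$ with $\xi$ bounded,

$$
|a_l(E)/C(E)|=|g_l(\xi)|+o(1),\qquad l=0,1,2. \tag{14}
$$

*Proof.* First-order perturbation theory alone is not enough, since $\varepsilon^2$ can exceed $J$. We therefore replace $\varepsilon$ by a variable $\epsilon$.

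By Eq. (6), Kato's reduction [18] gives a bounded $2M\times2M$ matrix $H_{\rm eff}(\epsilon)$ that is analytic for $|\epsilon|\le n^{-2}$ and Hermitian for real $\epsilon$. Its terms of order zero and one are the projections of $H_0$ and $H_1$. Let $E_*(\epsilon)$ be its mean eigenvalue at $\theta=k=0$.

Put $\rho=e^{-\eta n}$ with $2\eta<\nu$. By Lemma 3(a), $\|H_{\rm eff}-E_*\|\lesssim\mathcal J$ on $[-\rho,\rho]$. Truncate the Taylor series at a fixed degree $d$ for which $(\rho n^2)^{d+1}\le\mathcal J$. The resulting polynomial is $\lesssim\mathcal J$ on that interval, so its $l$th coefficient is $\lesssim\mathcal J\rho^{-l}$.

At $\epsilon=\varepsilon$, all terms of order two and higher in $H_{\rm eff}-E_*$ therefore total $\lesssim\mathcal J(\varepsilon/\rho)^2$. This is exponentially smaller than $J$. Lemma 4 and Eq. (10) now give the first claim.

It follows that $F=J^{2M}R(\theta,k)[f+o(1)]$, where $R>0$ is the product over the other eigenvalues. Normalize $R$ by its maximum, and take the $2M$th finite difference in $\xi$. This shows that along a subsequence $R$ tends to a nonzero element $R_\infty$ of the span of $1,z^{\pm1},z^{\pm2},w^{\pm1},w^{\pm2}$.

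By Eq. (3), $R_\infty f$ lies in the same span. But $f$ contains $z^{\pm2}$, since $e^{iM\vartheta}=-z$. So $R_\infty$ is constant, and comparing coefficients gives Eq. (14). ∎

#### 5. The rest of the spectrum

At $\lambda=\lambda_0$, define

$$
\varrho=\max\Big\{\frac13,\ \frac{|t_1^2+t_2^2-2(1+\lambda)t_1t_2|}{t_1^2+t_2^2+2(1+\lambda)t_1t_2}\Big\}\quad(t_1>0),\qquad \varrho=\frac13\quad(t_1=0).
$$

**Lemma 6.** Let $E\in\Sigma$ lie outside the top band, with $E\ge0$ if $t_1=0$. Then, uniformly in $E$,

$$
|C(E)|\le\Lambda\,[(\varrho/\mu)^M+o(1)].
$$

*Proof.* *Dominant cycles.* First take any $E\in\Sigma$ with $E\ge0$, and put $\sigma=\hat S(E)-\ln\lambda$. Divide the ring at the wells into $2M$ intervals.

A cycle in Eq. (4) changes leg at each rung it uses. It omits the other leg, up to $O(1)$ sites per rung, and each set of rungs gives at most two cycles. By Eq. (8), each interval contributes at most $\lambda^ne^{n\chi+o(n)}$, with $\chi$ as follows.

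| Rungs used in the interval | $\chi$ |
|---|---|
| none ("empty") | $\sigma/2$ |
| one, with neither end well on the omitted leg ("good") | $[S_+(E)-S_+]/2\le0$ |
| one, with the opposite orientation ("bad") | $\sigma/2-\nu$ |
| $l\ge2$ ("bad") | $-(l-1)\nu$ |

These entries use $\kappa(E,x)\le\kappa(E,\pi-x)$ for $0\le x\le\pi/2$. The $O(n)$ possible positions of each rung do not affect the exponents.

In an empty interval, the omitted leg has a well at exactly one end. The interval across that well cannot be good. There are two possibilities.

- It is bad. A bad interval and the at most two empty intervals attached to it have negative total exponent, by Eq. (7).
- It is empty. The pair has exponent $\sigma$, which is negative if $\hat S(E)<1/2$. Otherwise Lemma 3(b) gives the omitted segment one eigenvalue near $E$ for each such pair. Comparing $D_I(E)$ with $D_I(E+i\eta')$ lowers the exponent to $\sigma-\min[\nu,\hat S(E)/2]$, which is negative by Eq. (7).

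For the two leg cycles, cut the omitted leg midway between two of its wells and use the second case.

So for any fixed $\eta>0$, all terms in Eq. (4) total $o(\Lambda)$, except those in which every interval is good and has its rung within $\eta$ of the midpoint. These are also $o(\Lambda)$ unless $E\ge E_0-\eta$.

*Their sum.* In such a cycle, let $j_m$ be the last site before the $m$th change of leg. The cycle then steps to $j_m+1$ or to $j_m-1$. The second choice removes the end site of one omitted segment. By the continued fraction for $D_I$, this multiplies its determinant by $e^{-\kappa_0}+O(\eta)$. Hence

$$
C(E)=\varepsilon^{2M}\sum_{(j_m)}\ \prod_{m=1}^{2M}\big[\tau_{j_m}+\tau_{j_m-1}e^{-\kappa_0}+O(\eta)\big]D_{I_m}(E)+o(\Lambda). \tag{15}
$$

Two consecutive brackets multiply to $e^{-\kappa_0}[t_1^2+t_2^2+2(1+\lambda)t_1t_2]+O(\eta)$. The segments $I_m$ contain no wells. Together they have $N+O(1)$ eigenvalues, all in $[-E_0,2+O(\eta)]$. Every term is therefore positive.

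Take $E^\circ$ in the top band. By Eq. (14), $C(E^\circ)=\Lambda\mu^{-M}[1+o(1)]$. Outside that band, $E^\circ-E\ge2\sqrt\lambda\,\omega[1+o(1)]$, so

$$
\prod_m\frac{D_{I_m}(E)}{D_{I_m}(E^\circ)}\le\exp\Big[-\frac{\pi M\sqrt\lambda}{1+\lambda}+o(1)\Big]<3^{-M}.
$$

Letting $\eta\to0$ proves the lemma for $E\ge0$.

*Negative energies.* Changing the sign of every second cell maps $H(t_1,t_2;\theta)$ to $-H(-t_1,t_2;\theta+\pi)$. The derivation of Eq. (15) also holds with $-t_1$. The product of determinants is then at most $1+o(1)$ times its value at $E^\circ$. Each pair of brackets is multiplied by at most $\varrho+O(\eta)$ in modulus. This proves the remaining case. ∎

#### 6. Proof of Theorem 1 and the Corollary

Write $r=t_2/t_1$. For the three values of $\lambda_0$, Eq. (13) gives respectively

$$
\delta^2=\frac{6(r-1)^2}{r^2+8r+1},\qquad \delta^2=\frac{4(r-1)^2}{r^2+6r+1},\qquad \delta^2=3.98 .
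$$

In each range of $r$ we have $2\le\delta^2<4$ and $\varrho<\delta^2/4$.

Choose $W_1$ in Lemma 2 with $W_1^2/4>\varrho$. Then fix $M$ so large that $W_2>W_1$ and

- $|g_1|\ge2K$ near the spectrum at $W_1$;
- $\mu^M\le1/(2K)$ at $W_2$;
- $(\varrho/\mu)^M\le1/(2K)$ at both.

Given a large $t_3$, take the $n$ in Eq. (2) closest to $\ln t_3/\nu(\lambda_0)$. Since $\nu$ is strictly decreasing, Eq. (13) shows that $W$ passes continuously from very small to very large values near $\lambda_0$. So there are $\lambda_1<\lambda_2$, both tending to $\lambda_0$, at which $W=W_1$ and $W=W_2$.

At both values, Lemma 6 gives condition (a) of Lemma 1 outside the top band. When $t_1=0$, negative energies mirror positive ones by the symmetry used in that lemma.

At $\lambda_1$, Eq. (14) gives condition (a) on the top band too. By compactness and continuity of $\Sigma$, the chain is localized for all nearby parameters with irrational $\beta$.

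At $\lambda_2$, Lemmas 2(b) and 5 give an energy $E_*+o(J)$ in $\Sigma$ that satisfies condition (b). For nearby parameters $\Sigma$ still meets a small interval around this energy. The chain is therefore intermediate.

At $V=0$ the exponents do not depend on $y$. By continuity and the flatness test, the chain is extended for small $V$.

Finally let $\lambda\ge6$ and let $\varepsilon$ be small. Herman's bound [19] gives $\gamma_1+\gamma_2\ge2\ln\lambda$. Bounding the coefficients of the recursion gives $\gamma_1\le\ln5\lambda$ on $\Sigma$. Hence $\gamma_2>0$ for $V\ge12t_3$, at every irrational frequency. This proves Theorem 1.

For the Corollary, apply the theorem with $t_1=0$ and $t_2/t_3=c$. The conclusions of Lemma 1 persist under small changes of $t_1/t_3$, on a common interval of frequencies. ∎

### C. Case III: strong NNNH at fixed frequency

We now prove Theorem 2. At $\varepsilon=0$ the legs are AAH chains with the same spectrum. On that spectrum [9,20],

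$$
\gamma_1=\gamma_2=\max(0,\ln\lambda+|y|).
$$

At fixed irrational $\beta$, the exponents and the spectrum vary continuously with $\varepsilon$, uniformly on compact parameter sets. Hence $\gamma_2>0$ on $\Sigma$ for $1+\eta/2\le\lambda\le6$ and small $\varepsilon$. The range $\lambda\ge6$ was treated above.

For $\lambda\le1-\eta/2$, both exponents vanish at $\varepsilon=0$ for $|y|\le\eta/2$. The flatness test therefore applies for small $\varepsilon$. ∎

## IV. Discussion and conclusion

Equation (11) makes precise the proposal of Ref. [4] that NNNH weakens the dimerization. In the top band,

$$
\frac{t_2'-t_1'}{t_2'+t_1'}=\sqrt{\frac{\lambda}{\lambda+2}}\ \frac{t_2-t_1}{t_2+t_1}.
$$

The dimerization is reduced, but the reduction saturates as $t_3\to\infty$. Neighboring wells lie on different legs, so every hop between them uses a $t_1$ or a $t_2$ bond, however large $t_3$ is.

Theorem 1 does not contradict the golden-mean data of Ref. [4], because its frequencies are of order $1/\ln t_3$. At the golden mean, Theorem 2 confirms the observed merging of transitions on the scale $V/t_3$. It does not exclude finer structure inside the shrinking window. We have not estimated the widths of $B$, $I_1$ and $I_2$, which may be very small. Survival at strong NNNH remains open for $t_2/t_1<7$ and for the non-Hermitian chains.

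In conclusion, the Hermitian dimerized chain has no frequency-independent NNNH strength beyond which reentrant localization disappears. At a fixed frequency and fixed $t_1,t_2$, strong NNNH pushes all transitions to $V\approx2t_3$. For $t_2\ge7t_1$ and suitable slow modulations, reentrance occurs far above that value at every sufficiently large $t_3$.
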